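\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathbf{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ham}{\operatorname{Ham}_c}
\newcommand{\intr}{\operatorname{int}}

\begin{document}
\title{Geometry of the kinetic moment map:\\
convexity and exact realization on Vlasov orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
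\maketitle

\begin{abstract}\noindent
The kinetic moments of a Vlasov distribution form a momentum map for the
symmetric Schouten bracket. We prove a convexity theorem for this map, over any
closed configuration manifold and at any finite order. The image of a Vlasov
coadjoint orbit lies between a convex set, defined by majorization, and the
interior of that set. In particular, every interior point is attained exactly
by a smooth canonical transformation. For compactly supported distributions,
these points are also reached by solutions of the moment equations, although
the moment algebra is not integrable to a Lie group. It follows that the total
mass is the only invariant of general moment dynamics that involves finitely
many moments.
\end{abstract}

\tableofcontents

\section{Orbits and moments in kinetic theory}\label{sec-intro}

\paragraph{Vlasov orbits.}
Let $Q$ be a closed connected manifold of dimension $d\ge1$, such as a periodic
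box. An auxiliary Riemannian metric is used to define norms. The Liouville
measure on $T^*Q$ is $\mathrm dz$, and $|S|$ is the volume of a set $S$. The
{\bfi Vlasov equation}
\begin{equation}\label{vlasov}
\pa_tf+\{f,h\}=0,\qquad
\{f,h\}=\pa_qf\cdot\pa_ph-\pa_pf\cdot\pa_qh,
\end{equation}
transports a distribution by canonical transformations. For an open set
$\Omega\subset T^*Q$, let $\Ham(\Omega)$ be the group of time-one maps of
smooth time-dependent Hamiltonians with compact support in $\Omega$.

We fix a smooth $f_0\ge0$ of mass $m=\int f_0\dd z>0$, which decays with all its
derivatives faster than any power of $|p|$. Maxwellians and compactly supported
beams are both allowed. Its {\bfi Vlasov orbit} is
\[
\cO=\{f_0\circ\varphi:\ \varphi\in\Ham(T^*Q)\}.
\]

\paragraph{Kinetic moments.}
Let $\g_{\le N}$ be the space of sequences $\beta=(\beta_0,\dots,\beta_N)$ of
smooth symmetric contravariant tensor fields, and let
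$h_\beta=\sum_n\beta_n(q)\cdot p^n$ be the corresponding fiberwise polynomial.
We call $\beta$ constant if $h_\beta$ is constant. The union $\g$ of these
spaces is a Lie algebra under the symmetric Schouten bracket, with sign fixed by
$h_{[\beta,\gamma]}=\{h_\beta,h_\gamma\}$. The {\bfi kinetic moments}
$A_n=\int p^nf\dd p$ are symmetric covariant tensor densities. For a fixed
$N\ge0$ we write
\[
\J f=\J_Nf=(A_0,\dots,A_N),\qquad
\langle\J f,\beta\rangle=\int f\,h_\beta\dd z .
\]
In a chart, the components of $\J f$ are $A_\sigma=\int p^\sigma f\dd p$ with
$|\sigma|\le N$. The space of all smooth fields $(A_0,\dots,A_N)$, with the
$C^\infty$ topology, is $V_N$. The hyperplane $\int A_0=m$ is $V_N^m$, and the
hyperplane $\int A_0=0$ is $V_N^0$. We say that $f$ has {\it positive density}
if $A_0>0$ everywhere.

When $h=h_{\beta(t)}$ in (\ref{vlasov}), the full sequence of moments obeys the
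{\bfi moment equations}
\begin{equation}\label{momeq}
\frac{\mathrm d}{\mathrm dt}\langle A,\gamma\rangle
=\langle A,[\gamma,\beta(t)]\rangle\qquad\forall\,\gamma\in\g .
\end{equation}
Their Lie-Poisson structure goes back to Kupershmidt and Manin \cite{KuMa} and
to Gibbons \cite{Gi}.

\paragraph{The momentum map and its image.}
Gibbons, Holm and Tronci \cite{GHT} showed that the moments are an
infinitesimally equivariant momentum map for $\g$. They asked for a group that
would describe (\ref{momeq}) as coadjoint motion, and for invariants of this
motion comparable to those of statistical moments \cite{HoLySc}. The direct
route is closed, since $\g$ is not integrable, by a theorem of Grabowski and
Poncin \cite{GrPo}. The underlying question still makes sense: which moment
fields can be reached from a given distribution?

One constraint comes from Liouville's theorem. For nonnegative integrable
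functions, we write $g\prec f$ on $\Omega$ if
\begin{equation}\label{major}
\int_\Omega g=\int_\Omega f
\qquad\text{and}\qquad
\int_\Omega(g-\lambda)_+\le\int_\Omega(f-\lambda)_+
\quad\forall\,\lambda>0 .
\end{equation}
Given equal masses, the second condition is equivalent to
$\int_\Omega\min(g,\lambda)\ge\int_\Omega\min(f,\lambda)$. With
$\|g\|=\int(1+|p|)^N|g|\dd z$, put
\[
\cD=\{g\ge0:\ \|g\|<\infty,\ g\prec f_0\text{ on }T^*Q\},\qquad
K=V_N\cap\J(\cD),\qquad
E(\beta)=\inf_{g\in\cD}\int g\,h_\beta\dd z .
\]
The set $K\subset V_N^m$ is convex, and it depends only on the volumes
$|\{f_0>\lambda\}|$. The number $E(\beta)\ge-\infty$ is the {\bfi ground state
energy} of Gardner \cite{Ga}. For a confining $h_\beta$ it is found by placing
the largest values of $f_0$ where $h_\beta$ is smallest.

Canonical transformations obey many constraints besides conservation of volume,
such as Gromov's non-squeezing theorem \cite{Gr}. Our main result is that these
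can affect finitely many moments only on the boundary of $K$. Interiors and
closures are taken in $V_N^m$.

\begin{theorem}[Convexity and exact realization]\label{main}
For every $N\ge0$ the following hold.
\begin{itemize}
\item[(a)] The set $K$ has nonempty interior, and
\[
\overline K=\{A\in V_N^m:\ \langle A,\beta\rangle\ge E(\beta)
\ \ \forall\,\beta\in\g_{\le N}\}.
\]
\item[(b)] One has $\ \intr\overline K=\intr K\subset\J(\cO)\subset K$.
\item[(c)] Let $f\in\cO$ have positive density. Then $\J f\notin\intr K$ if and
only if $\langle\J f,\beta\rangle=E(\beta)$ for some nonconstant
$\beta\in\g_{\le N}$.
\end{itemize}
\end{theorem}

Both inclusions in (b) can be strict, as Section \ref{sec-special} shows. The
second theorem replaces arbitrary Hamiltonians by elements of the moment
algebra.

\begin{theorem}[Coadjoint motion]\label{poly}
Let $f_0$ have compact support and let $A\in\intr K$. There are an integer $M$
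and a smooth curve $\beta:[0,1]\to\g_{\le M}$, vanishing to infinite order at
both ends, such that (\ref{vlasov}) with $h=h_{\beta(t)}$ has a smooth compactly
supported solution with $f(0)=f_0$ and $\J f(1)=A$.
\end{theorem}

Conversely, any such solution stays in $\cO$, as one sees by cutting off its
Hamiltonian. Its moments therefore stay in $K$. Call a field in $V_N$
{\it realizable} if it equals $\J f$ for some smooth compactly supported
$f\ge0$ of positive density.

\begin{corollary}[Moment invariants]\label{inv}
Any two realizable fields of equal mass are the initial and final values of
$(A_0,\dots,A_N)$ for one solution of (\ref{momeq}), which comes from a smooth
compactly supported $f(t)\ge0$. Hence a function of finitely many moments that
is conserved by (\ref{momeq}) for all $\beta(t)$ depends, on realizable fields,
only on the mass. No continuity or locality is required of this function.
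\end{corollary}

\noindent{\bf Plan.} Section \ref{sec-convex} studies the set $K$ and reviews
earlier work. Section \ref{sec-mix} approximates prescribed moments in $C^1$ by
rapid mixing, while leaving a small part of phase space untouched. Section
\ref{sec-exact} uses that part to remove the remaining error, and proves Theorem
\ref{main}. Section \ref{sec-motion} treats coadjoint motion, invariants and two
examples. Open questions are listed in Section \ref{sec-concl}, and the appendix
contains an iteration needed for Theorem \ref{poly}.

\section{The convex set of kinetic moments}\label{sec-convex}

\subsection{An interior ball}

Define the {\it width} of a compact set $R\subset T^*Q$ by
\[
w(R)=\sup_{q\in Q}\int_{R\cap T_q^*Q}(1+|p|)^N\dd p .
\]
Then $|R|\le Cw(R)$ and $\|\J(g1_R)\|_\infty\le Cw(R)\sup|g|$. We shall need a
ball in $K$ that survives when the distribution is frozen on a set of small
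width. For $v>0$ let
\[
G_v=c\,v^{-d}\,(1+|p|/v)^{-d-N-1},
\]
where $c$, independent of $v$, makes the mass equal to $m$. The moments of $G_v$
up to order $N$ are finite and smooth.

\begin{lemma}\label{spread}
Given $0<c_1<c_2$, the following holds for all large $v$. Let $f\in\cO$ and
$|R|\le1$. If $g$ has mass $m$, equals $f$ on $R$, and satisfies
$c_1G_v\le g\le c_2G_v$ off $R$, then $g\prec f$ on $T^*Q\setminus R$.
\end{lemma}

\begin{proof}
The masses off $R$ agree, and (\ref{major}) is trivial for
$\lambda\ge c_2c\,v^{-d}$. Let $\lambda$ be smaller, so that $\lambda\le1$ for
large $v$, and put $\kappa=(N+1)/(d+N+1)$. Integration over the tail where
$c_1G_v\le\lambda$ gives $\int\min(c_1G_v,\lambda)\ge c'(v^d\lambda)^\kappa$,
with $c'>0$ independent of $v$ and $\lambda$. Since
$\lambda|R|\le\lambda^\kappa$, we have
\[
\int_{T^*Q\setminus R}\min(g,\lambda)\ge(c'v^{d\kappa}-1)\lambda^\kappa,
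\qquad\text{while}\qquad
\int\min(f,\lambda)\le\lambda^\kappa\int f_0^{1-\kappa}.
\]
The last integral is finite, so it suffices to take $v$ large.
\end{proof}

\begin{lemma}\label{ball}
There are $B\in V_N^m$ and $r_0,\delta_0>0$ with the following property. For
every $f\in\cO$, every compact $R$ with $w(R)\le\delta_0$, and every
$B'\in V_N^m$ with $\|B'-B\|_\infty\le r_0$, there is $g\ge0$ such that
\[
\|g\|<\infty,\qquad \J g=B',\qquad g=f\text{ on }R,\qquad
g\prec f\text{ on }T^*Q\setminus R .
\]
\end{lemma}

\begin{proof}
Fix $v$ by Lemma \ref{spread} with $c_1=1/2$ and $c_2=2$, and put $B=\J G_v$.
With $D=\{|p|\le1\}$, we seek
\[
g=f1_R+G_v1_{T^*Q\setminus R}+h_\gamma1_{D\setminus R},
\]
where $\gamma$ has degree at most $N$ and measurable coefficients. At each $q$,
the condition $\J g=B'$ is a linear system for $\gamma(q)$. Its matrix is the
Gram matrix of the monomials on $(D\setminus R)\cap T_q^*Q$, which is uniformly
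positive for small $\delta_0$. Its right side is $B'-B+\J((G_v-f)1_R)$. This is
$O(r_0+\delta_0)$ uniformly in $f$, because $\sup f=\sup f_0$. Thus
$|h_\gamma|\le G_v/2$ on $D$ when $r_0$ and $\delta_0$ are small, and Lemma
\ref{spread} applies.
\end{proof}

\subsection{The Gardner inequalities}\label{sec-gardner}

We now prove Theorem \ref{main}(a). Lemma \ref{ball} with $R=\emptyset$ gives
$B\in\intr K$. By convexity it follows that $\intr\overline K=\intr K$.

Choose vector fields $X_1,\dots,X_l$ spanning every tangent space of $Q$. Let
$S_\eps g$ be the average of the pullbacks of $g$ by the cotangent lifts of
$\exp(\sum y_iX_i)$, against a smooth probability density supported in
$|y|<\eps$. Jensen's inequality gives $S_\eps\cD\subset\cD$. On moments,
$S_\eps$ acts by the same average of pullbacks of tensor densities. For small
$\eps$ this operator has a smooth kernel, because
$y\mapsto\exp(\sum y_iX_i)(q)$ is a submersion near $y=0$. Hence
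\begin{equation}\label{mollify}
S_\eps\J(\cD)\subset K .
\end{equation}
Moreover $S_\eps$ and its transpose tend to the identity on smooth fields as
$\eps\to0$.

The inequalities in (a) hold on $\overline K$ by definition. If
$A\in V_N^m\setminus\overline K$, the Hahn-Banach theorem gives $\gamma$ with
distributional coefficients such that
$\langle A,\gamma\rangle<\inf_K\langle\cdot,\gamma\rangle$. The field
$\beta=S_\eps^*\gamma$ is smooth. For small $\eps$, (\ref{mollify}) yields
\[
\langle A,\beta\rangle=\langle S_\eps A,\gamma\rangle
<\inf_K\langle\cdot,\gamma\rangle\le E(\beta).
\]
This proves (a). Letting $\eps\to0$ in (\ref{mollify}) also shows that
\begin{equation}\label{support}
E(\beta)=\inf_{A\in K}\langle A,\beta\rangle
\qquad\forall\,\beta\in\g_{\le N}.
\end{equation}

\subsection{History of the rearrangement problem}\label{sec-history}

Two classical results are used below.

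\smallskip\noindent
{\it Katok's Basic Lemma} \cite{Ka}. Let $\Omega$ be a connected open subset of
a symplectic manifold. Let $F_1,\dots,F_k$ and $F_1',\dots,F_k'$ be two families
of pairwise disjoint compact subsets of $\Omega$, with $|F_i|=|F_i'|$. For each
$\eps>0$ there is $\varphi\in\Ham(\Omega)$ with
$|\varphi(F_i)\triangle F_i'|<\eps$ for all $i$.

\smallskip\noindent
{\it Ryff's theorem} \cite{Ry,AlTrLi}. For a bounded $f\ge0$ on a nonatomic
Lebesgue space of finite measure, the set $\{g\ge0:g\prec f\}$ is the weak $L^1$
closure of the set of functions equimeasurable with $f$.

\smallskip
Gardner's bound \cite{Ga} was extended by Helander \cite{He} to plasmas with a
prescribed density. Qin and collaborators \cite{Qin} asked whether symplectic
rigidity raises the bound, and Updike, Bohlsen, Qin and Fisch \cite{Up} showed
that it does not when nonlinear canonical transformations are allowed.
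Kazandjian, Pozzoli and Sigalotti \cite{KaPoSi} described the $L^r$ closure of a
Hamiltonian orbit of densities over a torus or Euclidean space. Lempert
\cite{Le} studied the related invariant convex functions on compact symplectic
manifolds. The model for a convexity theorem based on majorization is that of
Bloch, Flaschka and Ratiu \cite{BlFlRa}, for a completion of the
area-preserving group of the annulus.

These results concern infima, completions, or closures in integral norms. For
moments they lead to approximation in a weak sense. What is new in Theorem
\ref{main} is that the prescribed fields are attained at every point of $Q$ by
one smooth transformation. Later work on the moment algebra itself has dealt
with its decompositions and closures \cite{HoTr,EsSu,Bu}. We know of no earlier
form of Theorem \ref{poly}.

Several methods are borrowed. Realizing an average by rapid oscillation is the
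idea of convex integration \cite{GrPDR}, and smoothing one chart at a time is
due to de Rham \cite{dR}. Solving an underdetermined equation through its
weighted adjoint follows the work of Fischer and Marsden \cite{FiMa} and Corvino
\cite{Co} on scalar curvature. The appendix uses the iteration of Nash and Moser
\cite{Ha}.

\section{Approximation of moments by phase mixing}\label{sec-mix}

A {\it cell} is a compact subset of $T^*Q$ which, in the canonical coordinates
over some chart of $Q$, has the form
$\{|q-q_0|\le\eps_1,\ |p-u(q)|\le\eps_2\}$ with $u$ smooth. A {\bfi reservoir}
is a finite, possibly empty, disjoint union of cells. Cells are tame balls of
dimension $2d\ge2$. Removing a reservoir from a large open disc bundle therefore
leaves a connected set. We write $R\Subset R'$ for $R\subset\intr R'$.

\begin{proposition}\label{relax}
Let $f\in\cO$, and let $R\Subset R'$ be reservoirs. Suppose that $g\ge0$,
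$\|g\|<\infty$, $g=f$ on $R'$, and $g\prec f$ on $T^*Q\setminus R'$. If $\J g$
is smooth, then it lies in the $C^1$ closure of
$\{\J(f\circ\varphi):\varphi\in\Ham(T^*Q\setminus R)\}$.
\end{proposition}

The proof occupies this section. Katok's lemma gives no control of derivatives,
so we first show that canonical transformations can imitate a smoothing operator
on the moments.

\subsection{Hamiltonians that oscillate in momentum}

Let $U$ be a coordinate domain of $Q$, let $\T^d=(\R/2\pi\mathbb Z)^d$, and let
$k\in C_c^\infty(U\times\R^d\times\T^d)$. Denote by $y(q,p,P)$ the position at
time one for the system
\[
\dot q=\pa_Pk,\qquad \dot P=-\pa_qk,
\]
started at $(q,P)$, in which $p$ is a parameter. Put
\[
\cM_kf(q,p)=(2\pi)^{-d}\int_{\T^d}f\big(y(q,p,P),p\big)\dd P
\]
over $U$, and $\cM_kf=f$ elsewhere.

\begin{lemma}\label{twoscale}
Let $\varphi_\tau$ be the time-one map of the Hamiltonian
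$\tau\,k(q,p,p/\tau)$. For every $f\in\cO$, one has
$\J(f\circ\varphi_\tau)\to\J(\cM_kf)$ in $C^\infty$ as $\tau\to0$.
\end{lemma}

\begin{proof}
With $P=p/\tau$, Hamilton's equations become
\[
\dot q=\pa_Pk+\tau\,\pa_pk,\qquad
\dot p=-\tau\,\pa_qk,\qquad
\dot P=-\pa_qk .
\]
This is a compactly supported vector field on $U\times\R^d\times\T^d$, smooth in
$\tau$ up to $\tau=0$. Hence
$(f\circ\varphi_\tau-f)(q,p)=\Phi_\tau(q,p,p/\tau)$, where the smooth functions
$\Phi_\tau$ have a common compact support and tend to $\Phi_0$ in $C^\infty$.
Derivatives in $q$ do not act on the fast variable, so
\[
\pa_q^\alpha\int p^\sigma\Phi_\tau(q,p,p/\tau)\dd p
=\int p^\sigma(\pa_q^\alpha\Phi_0)(q,p,p/\tau)\dd p+O(\tau).
\]
Expand $\Phi_0$ in a Fourier series in $P$. After an integration by parts in
$p$, the nonzero modes contribute $O(\tau)$ uniformly in $q$. The zero mode is
$\cM_kf-f$.
\end{proof}

\subsection{A smoothing operator on moments}

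Choose finitely many charts $U$ with cutoffs $\chi\in C_c^\infty(U;[0,1])$, such
that the interiors of the sets $\{\chi=1\}$ cover $Q$. List them as
$(U_j,\chi_j)$, $j=1,\dots,n$, with each chart repeated seven times in
succession. The Hamiltonian
\[
k_j^0=\eps\,\chi_j(q)\sum_{i=1}^d\sin P_i
\]
does not depend on $p$. The average $\cM_{k_j^0}$ therefore acts on moments, by
\[
(T_jA)_\sigma(q)=(2\pi)^{-d}\int_{\T^d}A_\sigma\big(y_j(q,P)\big)\dd P
\]
in $U_j$ and by the identity elsewhere. Put $T=T_n\cdots T_1$.

\begin{lemma}\label{smooth}
For small $\eps>0$, the operator $T$ is bounded from $L^1$ to $C^2$. As
$\eps\to0$, the $T_j$ are uniformly bounded on $C^1$, and $TA\to A$ in $C^1$ for
every smooth $A$.
\end{lemma}

\begin{proof}
The flow of $k_j^0$ preserves $\mathrm dq\,\mathrm dP$, so $T_j$ is bounded on
$L^1$. The map $y_j$ is smooth and $|y_j-q|\le\sqrt d\,\eps$. Thus the $C^2$
norm of $T_jA$ on any set is controlled by that of $A$ on an $O(\eps)$
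neighborhood of the set.

Inside $\{\chi_j=1\}$, away from an $O(\eps)$ boundary layer, $T_j^7$ is
convolution with $\mu^{*7}$, where $\mu$ is the law of
$\eps(\cos P_1,\dots,\cos P_d)$. The Fourier transform of $\mu$ is a product of
Bessel functions, and it is $O\big(\prod_i(1+\eps|\xi_i|)^{-1/2}\big)$. Hence
$(1+|\xi|^2)\hat\mu^7$ is integrable, and $\mu^{*7}$ has a compactly supported
$C^2$ density. Each block of seven steps thus gives a $C^2$ bound on its chart,
and later steps shrink the region of this bound by $O(\eps)$. For small $\eps$
these regions still cover $Q$.

The remaining assertions hold because $y_j\to q$ in $C^\infty$ as $\eps\to0$.
\end{proof}

Now take $f$, $R$ and $R'$ as in Proposition \ref{relax}. Choose compact sets
$R=R_n\Subset\dots\Subset R_0=R'$, and let $X_j$ be the $C^1$ closure of
\[
\{\J(f\circ\varphi-f):\ \varphi\in\Ham(T^*Q\setminus R_j)\}.
\]

\begin{lemma}\label{affine}
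For small $\eps$ there is a smooth field $e$ such that $TX_0+e\subset X_n$, and
$e\to0$ in $C^1$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Choose smooth $\zeta_j:T^*Q\to[0,1]$ that vanishes near $R_j$, with $1-\zeta_j$
compactly supported in $\intr R_{j-1}$. Set
\[
k_j=\zeta_jk_j^0,\qquad e_j=\J(\cM_{k_j}f-f).
\]
The $q$-derivatives of $\zeta_j$ are bounded and $f$ decays rapidly. Hence $e_j$
is smooth, and it tends to zero in $C^1$ with $\eps$. Let
$k_{j,l}=\vartheta(p/l)\,k_j$, where $\vartheta\in C_c^\infty(\R^d;[0,1])$ equals
one near the origin. For the same reasons,
$\J(\cM_{k_{j,l}}f-f)\to e_j$ in $C^1$ as $l\to\infty$.

Let $f'=f\circ\varphi$ with $\varphi\in\Ham(T^*Q\setminus R_{j-1})$. The
difference $f'-f$ has compact support outside $R_{j-1}$, and trajectories move
$q$ by at most $\sqrt d\,\eps$. Take $\eps$ small, independently of $\varphi$,
and then $l$ large. Trajectories that meet this support stay in a region where
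$k_{j,l}=k_j^0$. Therefore
\[
\J(\cM_{k_{j,l}}f'-f)=T_j\J(f'-f)+\J(\cM_{k_{j,l}}f-f).
\]
The left side belongs to $X_j$ by Lemma \ref{twoscale}. Letting $l\to\infty$ and
taking closures gives $T_jX_{j-1}+e_j\subset X_j$. The lemma follows with
$e=\sum_jT_n\cdots T_{j+1}e_j$.
\end{proof}

\subsection{From weak to strong approximation}

Let $g$ be as in Proposition \ref{relax}. We claim that, for each small $\eps$,
\begin{equation}\label{claim}
T\J(g-f)+e\in X_n .
\end{equation}
Since $\J(g-f)$ is smooth and $X_n$ does not depend on $\eps$, letting
$\eps\to0$ then proves the proposition.

Put $\Omega=T^*Q\setminus R'$ and $\Omega_L=\Omega\cap\{|p|<L\}$, with $L$
large. Suppose first that $g=f$ off $\Omega_L$ and $g\prec f$ on $\Omega_L$. We
do not use smoothness of $\J g$ in this step. Any function on $\Omega_L$
equimeasurable with $f$ is an $L^1$ limit of functions $f\circ\varphi$ with
$\varphi\in\Ham(\Omega_L)$. Indeed, one divides the range of $f$ into short
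intervals and applies Katok's lemma to large compact subsets of their preimages.
Ryff's theorem then gives $\varphi_i\in\Ham(\Omega_L)$ with
$f\circ\varphi_i\to g$ weakly. A sequence suffices because these functions are
uniformly bounded. The fields $\J(f\circ\varphi_i-f)\in X_0$ converge weakly in
$L^1$ to $\J(g-f)$. By Lemma \ref{smooth}, the operator $T:L^1\to C^1$ is
compact, so Lemma \ref{affine} gives (\ref{claim}).

For general $g$, it is enough to find functions $g_L$ of the preceding kind with
$\|g_L-g\|\to0$. Let $\lambda_L=\sup_{|p|\ge L}f$, and put
$\tilde g=(g-\lambda_L)_+$ on $\Omega_L$. For $\lambda\ge0$,
\[
\int_{\Omega_L}(\tilde g-\lambda)_+
\le\int_\Omega(f-\lambda_L-\lambda)_+
\le\int_{\Omega_L}(f-\lambda)_+ .
\]
In particular, there is $c\ge0$ such that $g_L=\max(\tilde g,c)$ has the same
integral over $\Omega_L$ as $f$. The display gives (\ref{major}) for $g_L$ when
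$\lambda\ge c$. When $\lambda<c$, it follows from
$\int_{\Omega_L}(g_L-\lambda)_+=\int_{\Omega_L}(f-\lambda)$. Extend $g_L$ by $f$
off $\Omega_L$. We have $0\le g-\tilde g\le\lambda_L$ on $\Omega_L$, and
\[
\int_{\Omega_L}|g_L-\tilde g|
\le\int_{|p|\ge L}g+\lambda_L|\Omega_L|=o(L^{-N}).
\]
Hence $\|g_L-g\|\to0$, and Proposition \ref{relax} is proved.

\section{Exact realization of moments}\label{sec-exact}

\subsection{Ellipticity of the linearized momentum map}

For $f\in\cO$ and $0\le\chi\in C_c^\infty(T^*Q)$, define a second-order
differential operator $\Delta:\g_{\le N}\to V_N^0$ by
\begin{equation}\label{Delta}
\Delta\beta=-\J\{f,\chi\{f,h_\beta\}\},
\qquad\text{so that}\qquad
\langle\Delta\beta,\gamma\rangle
=\int\chi\,\{f,h_\beta\}\{f,h_\gamma\}\dd z .
\end{equation}
It is symmetric and nonnegative. Its principal symbol at $\xi\in T_q^*Q$ is the
quadratic form
\[
b\longmapsto\int_{T_q^*Q}\chi\,(\xi\cdot\pa_pf)^2\,h_b(p)^2\dd p
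\]
on polynomials of degree at most $N$. A nonzero polynomial cannot vanish on an
open set. Thus $\Delta$ is strongly elliptic provided that
\begin{equation}\label{span}
\text{for each $q$, the vectors $\pa_pf(q,p)$ with $\chi(q,p)>0$ span $T_qQ$.}
\end{equation}
Its kernel is then finite-dimensional, and consists of the $\beta$ with
$\{f,h_\beta\}=0$ on $\{\chi>0\}$.

If $f$ has positive density, the vectors $\pa_pf(q,p)$ over a whole fiber do span
$T_qQ$. Otherwise $f(q,\cdot)$ would be constant in some direction, and hence
zero. By compactness of $Q$, (\ref{span}) then holds for a suitable $\chi$.

\subsection{Correction inside a reservoir}

\begin{proposition}\label{reservoir}
Let $f\in\cO$ have positive density, and let $\delta>0$. There are a reservoir
$R$ with $w(R)<\delta$, a function $f_1\in\cO$ equal to $f$ off $R$, and
$\eta>0$ with the following property. For each $a\in V_N^0$ with
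$\|a\|_{C^1}<\eta$ there is $\psi\in\Ham(T^*Q)$, equal to the identity off $R$,
such that
\[
\J(f_1\circ\psi-f_1)=a .
\]
Moreover, if $b\in\g_{\le N}$ and $\{f_1\circ\psi,h_b\}=0$ on $R$, then $b$ is
constant.
\end{proposition}

\begin{proof}
{\it Choice of the cells.} The open set $Z=\{\pa_pf\ne0\}$ meets every fiber. By
compactness, the measures of its fibers have a positive lower bound. We may
assume that $\delta$ is less than this bound.

Over each $q_0$, choose nonzero $p_1,\dots,p_d$ at which the vectors $\pa_pf$
form a basis. Extend $p_i/|p_i|$ to local unit one-forms $\omega_i$. The basis
property persists at the points $\rho_i\omega_i(q)$, for $q$ in a small closed
ball and $\rho_i$ near $|p_i|$. Cover $Q$ by finitely many such balls, and choose
all the numbers $\rho_i$ that occur to be distinct. The graphs of the
$\rho_i\omega_i$ are then disjoint. Thicken them to disjoint cells whose union
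$R$ has $w(R)<\delta$. For each cell take a smooth $\chi_i\ge0$ that is positive
exactly on its interior. Then $\chi=\sum\chi_i$ satisfies (\ref{span}).

{\it Removal of the kernel.} Suppose that $\ker\Delta$ contains a nonconstant
$\beta$. Since $h_\beta$ is polynomial in $p$, we have $\mathrm dh_\beta\ne0$
almost everywhere in some fiber. So $\mathrm dh_\beta(z)\ne0$ at some
$z\in Z\setminus R$. Add a small cell about $z$, keeping the total width below
$\delta$. The linear symplectic group is transitive on nonzero covectors, and
each of its elements is the derivative at $z$ of a Hamiltonian diffeomorphism
that fixes $z$ and is supported in the new cell. Composing $f$ with such a map,
we can arrange that $\{f,h_\beta\}(z)\ne0$. The function is unchanged outside
the new cell, so (\ref{span}) persists and the kernel becomes strictly smaller.
After finitely many steps we obtain $f_1$ and $R$ for which the kernel consists
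of constants.

{\it The nonlinear equation.} In the coordinates of the $i$-th cell, put
$s_i=\chi_i\{f_1,h_\beta\}$, and define $\psi_i(q,p)=(\tilde q,P)$ by the
generating relations
\[
p=P+\pa_qs_i(q,P),\qquad \tilde q=q+\pa_Ps_i(q,P).
\]
Let $\beta$ be smooth and small in $C^2$. Then $\pa_q\pa_Ps_i$ is small. Hence
both $(q,P)\mapsto(q,p)$ and $(q,P)\mapsto(\tilde q,P)$ are diffeomorphisms,
equal to the identity off the cell. So $\psi_i$ is a smooth canonical
transformation supported in the cell. By the Hamilton-Jacobi equation, a smooth
path of such generating functions is generated by a Hamiltonian supported in the
cell. The path $\tau s_i$, $0\le\tau\le1$, shows that $\psi_i\in\Ham(T^*Q)$.

Let $\psi$ be the product of the $\psi_i$, and put
$F(\beta)=\J(f_1\circ\psi-f_1)$. The cells are disjoint, so their contributions
add. After the change of variable from $p$ to $P$, that of the $i$-th cell has
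components
\[
\int\Big[(P+\pa_qs_i)^\sigma\,f_1(q+\pa_Ps_i,P)\,\det(I+\pa_P\pa_qs_i)
-P^\sigma f_1(q,P)\Big]\dd P .
\]
This is a smooth function of $q$ and the 2-jet of $\beta$ at $q$. Thus $F$ is a
nonlinear differential operator of second order. It extends to a smooth map from
a neighborhood of zero in $C^{2,1/2}$ modulo constants to the fields of class
$C^{0,1/2}$ with zero mass. We have $F(0)=0$ and
\[
DF(0)\beta=\J\Big\{f_1,\sum_is_i\Big\}=-\Delta\beta .
\]
By Schauder theory and the Fredholm alternative, this is an isomorphism. The
inverse function theorem solves $F(\beta)=a$ for all $a$ that are small in
$C^1$, with $\beta$ small in $C^{2,1/2}$. The derivative $DF(\beta)$ is still an
elliptic isomorphism. Since $a$ is smooth, regularity for nonlinear elliptic
systems \cite[Ch.~6]{Mo} shows that $\beta$ is smooth. This gives $\psi$.

{\it The last assertion.} For smooth $\gamma$, varying the generating functions
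gives $DF(\beta)\gamma=\J\{f_1\circ\psi,h\}$ with $h$ supported in $R$. If
$\{f_1\circ\psi,h_b\}=0$ on $R$, integration by parts yields
$\langle DF(\beta)\gamma,b\rangle=0$. But $DF(\beta)$ maps the smooth fields
onto $V_N^0$. So $b$ annihilates $V_N^0$ and is constant.
\end{proof}

\subsection{Proof of the convexity theorem}\label{sec-proof}

{\it Part (b).} Since $\cO\subset\cD$, we have $\J(\cO)\subset K$. Let
$A\in\intr K$, and take $B$, $r_0$ and $\delta_0$ from Lemma \ref{ball}. Choose
$\theta\in(0,1)$ so small that
\[
A'=\frac{A-\theta B}{1-\theta}\in\intr K .
\]
Elements of $K$ have nonnegative density, so interior points have positive
density. Proposition \ref{relax}, with empty reservoirs, gives $f\in\cO$ of
positive density with $\|\J f-A'\|_\infty<\theta r_0/2$.

Apply Proposition \ref{reservoir} to $f$, with $\delta<\delta_0$ so small that
$\|\J f_1-\J f\|_\infty<\theta r_0/2$. This fixes $R$, $f_1$ and $\eta$. Enlarge
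the cells slightly to get a reservoir $R'\Supset R$ with $w(R')\le\delta_0$. The
field
\[
B'=\frac{A-(1-\theta)\J f_1}{\theta}
=B+\frac{1-\theta}{\theta}\,(A'-\J f_1)
\]
lies within $r_0$ of $B$. Lemma \ref{ball}, applied to $f_1$ and $R'$, provides
$g'$ with $\J g'=B'$. Put $g=(1-\theta)f_1+\theta g'$. Then $\J g=A$, while
$g=f_1$ on $R'$ and $g\prec f_1$ off $R'$.

A second use of Proposition \ref{relax} gives
$\varphi\in\Ham(T^*Q\setminus R)$ such that the error
$a=A-\J(f_1\circ\varphi)\in V_N^0$ has $\|a\|_{C^1}<\eta$. Let $\psi$ be the
correction for $a$ from Proposition \ref{reservoir}. The map $\varphi$ is the
identity on $R$, and $\psi$ is the identity off $R$. Therefore
\begin{equation}\label{fstar}
f_*:=f_1\circ\varphi\circ\psi=f_1\circ\varphi+(f_1\circ\psi-f_1)
\end{equation}
belongs to $\cO$ and satisfies $\J f_*=A$.

\smallskip\noindent
{\it Part (c).} A nonconstant $\beta$ defines a nonconstant affine function on
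$V_N^m$, which has no minimum at an interior point of $K$. This proves one
direction.

Conversely, let $\J f\notin\intr K$. Since $\intr K\ne\emptyset$, there is a
distributional $\gamma$, nonconstant as a function on $V_N^m$, whose minimum over
$K$ is attained at $\J f$. Differentiating along Hamiltonian flows gives
$\langle\J\{f,h\},\gamma\rangle=0$ for all $h\in C_c^\infty(T^*Q)$. Take
$h=\chi\{f,h_\beta\}$ with $\chi$ satisfying (\ref{span}). Then
$\langle\Delta\beta,\gamma\rangle=0$ for all $\beta$, so $\gamma$ is smooth by
ellipticity. Finally, (\ref{support}) gives
$\langle\J f,\gamma\rangle=E(\gamma)$. \qed

\section{Coadjoint motion and moment invariants}\label{sec-motion}

\subsection{Realization by the moment algebra}

Let $f_0$ have compact support and let $A\in\intr K$. The function $f_*$ in
(\ref{fstar}) has compact support and positive density. It equals
$f_1\circ\psi$ on $R$. By Proposition \ref{reservoir}, therefore,
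\begin{equation}\label{nointegrals}
\{f_*,h_b\}=0,\quad b\in\g_{\le N}
\qquad\Longrightarrow\qquad b\text{ is constant}.
\end{equation}
The following local statement is proved in Appendix \ref{appendix}.

\begin{lemma}\label{newton}
Let $Y$ be a closed disc bundle containing the support of $f_*$. There are
integers $M$, $r_*$ and a number $\eps>0$ with the following property. Let $u_0$
be smooth and supported in $Y$, with mass $m$ and
$\|u_0-f_*\|_{C^{r_*}}<\eps$. Then there is a smooth curve
$\beta:[0,1]\to\g_{\le M}$, vanishing to infinite order at both ends, for which
(\ref{vlasov}) has a smooth compactly supported solution with $f(0)=u_0$ and
$\J f(1)=A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{poly}]
Some compactly supported Hamiltonian $H(t)$, vanishing near $t=0$ and $t=1$,
carries $f_0$ to $f_*$. Choose $Y$ with the supports of $H$ and $f_0$ in its
interior. Use a partition of unity on $Q$, the Weierstrass theorem and a cutoff
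in time to approximate $H$ in $C^{r_*+2}([0,1]\times Y)$ by a smooth fiberwise
polynomial that vanishes near $t=0$ and $t=1$. If the approximation is close
enough, its flow keeps the support of $f_0$ inside $Y$. It then carries $f_0$ to
a function $u_0$ as in Lemma \ref{newton}. Concatenate the two curves and rescale
time.
\end{proof}

\subsection{Invariants of finite order}

\begin{proof}[Proof of Corollary \ref{inv}]
Let $A=\J f$ be realizable, with mass $m$. The map
$\gamma\mapsto\J(fh_\gamma)$ is given at each $q$ by a positive Gram matrix.
Hence every field in $V_N^m$ near $A$ has the form $\J g$, with
$g=f(1+h_\gamma)$ and $0\le g\le C$. The same holds near the second field $A'$,
and we take one constant $C$ for both.

Let $f_0\ge0$ be a smooth bump of mass $m$ whose support has volume at most
$m/C$. Then
\[
\int\min(g,\lambda)\ge m\min(1,\lambda/C)\ge\int\min(f_0,\lambda).
\]
So both $A$ and $A'$ are interior to the set $K$ of this $f_0$. Theorem
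\ref{poly} gives solutions leading from $f_0$ to each of them. Run the first
backward and the second forward.
\end{proof}

\begin{remark}[The whole hierarchy]
The restriction to finitely many moments is necessary. A compactly supported
distribution is determined by its full sequence of moments, so the Casimirs
$\int f^k\dd z$ are invariants of that sequence. At finite order they survive as
the inequalities that define $K$.
\end{remark}

\subsection{Specializations of the convexity theorem}\label{sec-special}

\paragraph{Density and momentum.}
For $N=1$, {\it every smooth pair $(A_0,A_1)$ with $A_0>0$ and mass $m$ is
attained on every orbit of mass $m$}. To see this, put $u=A_1/A_0$ and choose the
positive function $\alpha(q)$ so that $g=\alpha(q)\,G_v(q,p-u(q))$ has density
$A_0$. The function $\alpha$ does not depend on $v$. Fiber translations preserve
volume, so Lemma \ref{spread} gives $g\in\cD$ for large $v$. The pairs in
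question therefore form an open subset of $K$.

\paragraph{The orbit of a Maxwellian.}
Take $N=2$ and $f_0=c\,e^{-|p|^2/2}$. Relative to the Riemannian volume, write a
field of mass $m$ as $A=(\rho,\ \rho u,\ \rho(u\otimes u+\Theta))$, with
$\rho>0$ and $\Theta$ positive definite. The local Gaussian with these moments is
\[
g_A=b(q)\exp\big(-\tfrac12\Theta^{-1}(p-u,p-u)\big),\qquad
b=\frac{\rho}{\sqrt{(2\pi)^d\det\Theta}} .
\]
Up to a constant, $-\log b$ is the specific entropy. An affine change of $p$
gives $\int\min(g_A,\lambda)\dd p=\rho\,\Lambda(\lambda/b)$, where $\Lambda$ is
a nondecreasing function depending only on $d$. So $b\le c$ implies
$g_A\prec f_0$. The condition $b<c$ is open. Hence {\it any density, velocity and
pressure tensor of mass $m$, whose specific entropy everywhere exceeds that of
$f_0$, are exactly the moments of a canonical image of $f_0$}.

The threshold is sharp. If $f\in\cO$ and $\J f=A$, Gibbs' inequality gives
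\[
m\Big(\log c-\frac d2\Big)=\int f\log f\ \ge\int f\log g_A
=\int_Q\rho\Big(\log b-\frac d2\Big),
\]
with equality only for $f=g_A$. No field with $b>c$ everywhere is therefore
attained. Such fields come arbitrarily close to $\J f_0$, so
$\J f_0\in\J(\cO)\setminus\intr K$.

If $b\equiv c$, then $A\in K$, and the only candidate is $f=g_A$. This function
agrees with $f_0$ outside a compact set only when $A=\J f_0$. All other fields
with $b\equiv c$ thus lie in $K\setminus\J(\cO)$. Even without the condition of
compact support, the maximum set $p=u(q)$ of $g_A$ would have to be Lagrangian,
which means $\mathrm du=0$. Vorticity is thus forbidden at $b\equiv c$ and is
unrestricted as soon as $b<c$.

\section{Conclusions and open questions}\label{sec-concl}

The momentum map of \cite{GHT} has a global convexity property, even though no
Lie group lies behind it. At each finite order, the image of a Vlasov orbit is
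determined up to boundary points by the volumes of the superlevel sets of the
distribution. For compactly supported data, the same description applies to the
fields reached by the moment equations. The question of invariants raised in
\cite{GHT} therefore has a negative answer at every finite order: under the full
moment algebra, only the mass is conserved.

Some questions are not settled here. Theorem \ref{main}(c) reduces the attained
boundary points of positive density to ground states, but it does not decide
which ground states lie in a given orbit. Boundary points with vacuum regions
and noncompact configuration spaces are not treated. The degree $M$ in Theorem
\ref{poly} depends on the data, and we do not know whether it can be bounded in
terms of $N$ and $d$. Finally, the Hamiltonians used here are freely prescribed.
Exact realization by external electromagnetic fields alone would require a
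different correction step.

\appendix

\section{Correction by polynomial Hamiltonians}\label{appendix}

This appendix proves Lemma \ref{newton}. Write $|\cdot|_r$ for the $C^r$ norm,
fix a disc bundle $Y'\Supset Y$, and identify tensors with tensor densities by
the metric.

\paragraph{The linear equation.}
For $f$ supported in $Y'$, define $\cL_f:\g_{\le M}\to V_N^0$ by
$\cL_f\beta=\J_N\{f,h_\beta\}$. Its formal adjoint is
$\cL_f^*\gamma=-\J_M\{f,h_\gamma\}$, for $\gamma\in\g_{\le N}$. Up to a constant
factor, the symbol of $\cL_f^*$ sends $b$ to the moments of order at most $M$ of
$(\xi\cdot\pa_pf)\,h_b$ in the fiber.

For $f=f_*$ and $\xi,b\ne0$, this function is nonzero and compactly supported.
It therefore has a nonzero moment. By compactness of the set $|\xi|=|b|=1$, the
symbol is injective for large $M$. The kernels of $\cL_{f_*}^*$ are then
finite-dimensional and decrease with $M$. By (\ref{nointegrals}) their
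intersection consists of constants. Fix $M$ for which the kernel consists of
constants.

For $f$ near $f_*$, the operator $\cL_f\cL_f^*$ is now elliptic and invertible on
$V_N^0$. Hence $W_f=\cL_f^*(\cL_f\cL_f^*)^{-1}$ is a right inverse of $\cL_f$.
The tame estimate for inverses of elliptic families \cite[Part II, \S3.3]{Ha}
gives an integer $s\ge2$ and $c>0$ such that
\begin{equation}\label{tame}
|W_fe|_r\le C_r\big(|e|_{r+s}+|f|_{r+s}|e|_s\big)
\qquad\text{for }r\ge0,\ \ |f-f_*|_s\le c .
\end{equation}

Let $\varphi_\beta$ be the time-one map of $h_\beta$ multiplied by a fixed cutoff
equal to one near $Y'$. For $f$ as in (\ref{tame}) and $|\beta|_{s+2}\le1$, the
standard estimates for flows and compositions, together with Taylor's formula in
time, give
\begin{equation}\label{flow}
\begin{gathered}
|f\circ\varphi_\beta|_r\le C_r\big(|f|_r+|\beta|_{r+1}\big),\qquad
|f\circ\varphi_\beta-f|_s\le C|f|_{s+1}|\beta|_{s+1},\\
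|f\circ\varphi_\beta-f-\{f,h_\beta\}|_s\le C|f|_{s+2}|\beta|_{s+2}^2 .
\end{gathered}
\end{equation}
We also use smoothing operators $\Pi_t$ on $\g_{\le M}$, for $t\ge1$, with
$|\Pi_t\beta|_{r+j}\le Ct^j|\beta|_r$ and
$|\beta-\Pi_t\beta|_r\le Ct^{-j}|\beta|_{r+j}$.

\paragraph{The iteration.}
Put $\nu=2s+3$, $\mu=8s+16$ and $r_*=2\mu+2s+1$. Assume that
$|u_0-f_*|_{r_*}\le1$. For $t_0\ge2$ define
\[
t_{k+1}=t_k^{3/2},\qquad
e_k=A-\J u_k,\qquad
\beta_k=\Pi_{t_k}W_{u_k}e_k,\qquad
u_{k+1}=u_k\circ\varphi_{\beta_k}.
\]
Here $k$ counts iterations, and each $\beta_k$ is an element of $\g_{\le M}$.
Mass is conserved, so $e_k\in V_N^0$. We prove by induction that
\begin{equation}\label{induct}
\operatorname{supp}u_k\subset Y',\qquad
|u_k-f_*|_s\le c,\qquad
|e_k|_s\le t_k^{-\mu}.
\end{equation}
The constants below do not depend on $k$ or $t_0$.

Suppose that (\ref{induct}) holds up to index $k$. Since
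$|e_j|_r\le C_r(1+|u_j|_r)$, estimate (\ref{tame}) gives, for $j\le k$,
\[
|\beta_j|_r\le C_rt_j^{\,r-\mu}\quad(r\ge0),\qquad
|\beta_j|_{r+1}\le C_rt_j^{\,s+1}(1+|u_j|_r)\quad(r\ge s).
\]
The first bound makes (\ref{flow}) applicable for large $t_0$. The second then
gives $1+|u_{j+1}|_r\le C_rt_j^{\,s+1}(1+|u_j|_r)$. We have
$t_0\cdots t_{k-1}\le t_k^2$ and $C_r^k\le C_r't_k$. Consequently
\begin{equation}\label{growth}
1+|u_k|_r\le C_r(1+|u_0|_r)\,t_k^\nu\qquad(r\ge s),
\end{equation}
with an exponent that does not depend on $r$. The next error is
\[
e_{k+1}=\cL_{u_k}(1-\Pi_{t_k})W_{u_k}e_k
-\J\big(u_{k+1}-u_k-\{u_k,h_{\beta_k}\}\big).
\]
The $C^s$ norm of the first term is at most
\[
C|u_k|_{s+1}\,t_k^{-2\mu}\,|W_{u_k}e_k|_{2\mu+s+1}\le Ct_k^{2\nu-2\mu}.
\]
By (\ref{flow}), that of the second is at most $Ct_k^{\nu+2s+4-2\mu}$. Thus
\[
|e_{k+1}|_s\le Ct_k^{4s+7-2\mu}=Ct_k^{-1}\,t_{k+1}^{-\mu}.
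\]
In addition, $|u_{k+1}-u_k|_s\le Ct_k^{\nu+s+1-\mu}$, and the support moves by at
most $Ct_k^{1-\mu}$. The sums of these two bounds over $k$ tend to zero as
$t_0\to\infty$. We therefore fix $t_0$ large, and then take $\eps\le1$ so small
that $|u_0-f_*|_s\le c/2$ and $|e_0|_s\le t_0^{-\mu}$. This closes the induction.

\paragraph{The limiting curve.}
We have $|\beta_k|_0\le Ct_k^{-\mu}$. By (\ref{tame}) and (\ref{growth}), we also
have $|\beta_k|_{2r}\le C_rt_k^\nu$, where the constants may now depend on
$u_0$. Interpolation gives
\[
|\beta_k|_r\le C_r\,t_k^{(\nu-\mu)/2}\qquad\text{for every }r,
\]
which decays faster than any exponential in $k$. Let $b_k(t)$ be rescaled copies
of one smooth bump, with integral one and support in $(1-2^{-k},1-2^{-k-1})$. The
curve
\[
\beta(t)=-\sum_{k\ge0}b_k(t)\,\beta_k\in\g_{\le M}
\]
is then smooth on $[0,1]$ and vanishes to infinite order at both ends. The
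solution of (\ref{vlasov}) with the cut-off Hamiltonian satisfies
$f(1-2^{-k})=u_k$. Its support stays in $Y'$, where the cutoff has no effect.
Finally $\J f(1)=\lim_k\J u_k=A$. \qed

\end{document}
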